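\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{pr}{Property}
\newtheorem{pro}{Proposition}
\newtheorem{lm}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{{\rm P}_{\rm c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mk}{\leftrightarrow}
\allowdisplaybreaks

\begin{document}
\title{The Exact Strong Converse Exponent for\\ Asymmetric Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the optimal exponent of the probability of correct decoding for discrete memoryless asymmetric broadcast channels. When the two outputs are conditionally independent given the input, we determine this exponent at every rate pair by a single-letter formula. Its value is at least twice the lower bound obtained by Oohama for the same model. The formula also holds for physically degraded channels. For an arbitrary joint law of the outputs the exponent is the regularization of the formula. We show that the regularization cannot be removed: no fixed number of letters gives the exponent of every channel, even up to a constant factor.
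\end{abstract}

\section{Asymmetric Broadcast Channels}

A broadcast channel is a stochastic matrix $W=\{W(y,z|x)\}$ with finite input alphabet ${\cal X}$ and finite output alphabets ${\cal Y}$ and ${\cal Z}$. We write $W_1(y|x)$ and $W_2(z|x)$ for its marginals and $W^n$ for its $n$-th memoryless extension. Logarithms are natural. Two classes of channels have a special role:
\begin{align}
W(y,z|x)&=W_1(y|x)W_2(z|x), \label{P}\\
W(y,z|x)&=W_1(y|x)V(z|y)\quad\text{for some stochastic matrix }V. \label{D}
\end{align}
In (\ref{P}) the outputs are conditionally independent, and we write $W=W_1\times W_2$. In (\ref{D}) the channel is physically degraded.

In the asymmetric broadcast channel (ABC), also known as the broadcast channel with degraded message sets, the sender holds independent messages $K_n$ and $L_n$, uniform on ${\cal K}_n$ and ${\cal L}_n$. Receiver 1 observes $Y^n$ and wants both messages. Receiver 2 observes $Z^n$ and wants $L_n$. A code of length $n$ consists of a stochastic encoder $\varphi^{(n)}(x^n|k,l)$ and decoders $\psi_1^{(n)}:{\cal Y}^n\to{\cal K}_n\times{\cal L}_n$ and $\psi_2^{(n)}:{\cal Z}^n\to{\cal L}_n$. For $R=(R_1,R_2)\in\mathbb{R}_+^2$ we call it an $(n,R)$ code if $\log|{\cal K}_n|\ge nR_1$ and $\log|{\cal L}_n|\ge nR_2$. Its probability of correct decoding is
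\[
\Pc^{(n)}:=\Pr\{\psi_1^{(n)}(Y^n)=(K_n,L_n),\ \psi_2^{(n)}(Z^n)=L_n\}.
\]
The capacity region ${\cal C}(W)$ is the closure of the set of $R$ for which some sequence of $(n,R)$ codes has $\Pc^{(n)}\to1$.

Broadcast channels were introduced by Cover \cite{cover}, and the capacity region of the ABC is due to K\"orner and Marton. We quote it in one of its standard equivalent forms \cite[Sec.~8.1]{EK}.

\begin{Th}[K\"orner and Marton \cite{KM}]\label{th:KM}
${\cal C}(W)$ is the set of $R\in\mathbb{R}_+^2$ such that
\[
R_2\le I(U;Z),\qquad R_1+R_2\le I(U;Z)+I(X;Y|U),\qquad R_1+R_2\le I(X;Y)
\]
for some law $p_{UX}(u,x)W(y,z|x)$ with $U$ taking finitely many values.
\end{Th}

The strong converse for the ABC goes back to \cite{KM} and to Csisz\'ar and K\"orner \cite{CK}. To measure how fast $\Pc^{(n)}$ vanishes outside ${\cal C}(W)$, set
\[
G^{(n)}(R|W):=\inf_{(n,R)\text{ codes}}\Bigl(-\frac1n\log\Pc^{(n)}\Bigr),\qquad
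G(R|W):=\lim_{n\to\infty}G^{(n)}(R|W).
\]
The limit exists because concatenation of codes makes $nG^{(n)}$ subadditive. Oohama posed the problem of characterizing $G$ for the class (\ref{P}) and obtained the following bound. His single-letter function $F$ is recalled in Appendix~\ref{ap:prop}.

\begin{Th}[Oohama \cite{Oo}]\label{th:Oo}
If $W=W_1\times W_2$, every $(n,R)$ code satisfies $\Pc^{(n)}\le6\exp\{-nF(R|W)\}$, and $F(R|W)>0$ for $R\notin{\cal C}(W)$.
\end{Th}

Oohama \cite{OoD} proved a bound of the same kind for degraded channels with two private messages. Kosut and Kliewer \cite{KK} proved an exponential strong converse for general discrete memoryless broadcast channels. These works do not identify the optimal exponent. For a single receiver it is known from Arimoto \cite{Ar} and Dueck and K\"orner \cite{DK}. More recently, exact exponents were found for two source networks that involve an auxiliary random variable: the Wyner--Ahlswede--K\"orner problem by Takeuchi and Watanabe \cite{TW}, and the Wyner--Ziv problem by Watanabe \cite{Wa}. To our knowledge the exact exponent of the ABC has remained open. In this paper we determine it for the classes (\ref{P}) and (\ref{D}), and we show that the resulting formula does not extend to all $W$.

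\section{Main Results}

We first state the single-letter characterization and then turn to arbitrary channels.

\subsection{Single-Letter Characterization of $G(R|W)$}

Let $q=q_{UXYZ}$ be any distribution in which $U$ takes finitely many values. No Markov condition is imposed. Define
\begin{align*}
D(q\|W)&:=\EE_q\log\frac{q_{YZ|UX}(Y,Z|U,X)}{W(Y,Z|X)},\\
I_1(q)&:=I_q(U;Z),\qquad I_2(q):=I_q(U;Z)+I_q(X;Y|U),\qquad I_3(q):=I_q(U,X;Y),\\
d_q(R)&:=\max\{0,\ R_2-I_1(q),\ R_1+R_2-I_2(q),\ R_1+R_2-I_3(q)\},
\end{align*}
and
\begin{equation}\label{E}
E(R|W):=\inf_q\{D(q\|W)+d_q(R)\}.
\end{equation}
The first term is the cost of making the channel behave like $q_{YZ|UX}$. The second is the total rate that must be given up for superposition coding to work on that channel.

\begin{pr}\label{pr:E}
\mbox{}
\begin{itemize}
\item[a)] The infimum in (\ref{E}) is attained with $|{\cal U}|\le|{\cal Y}|+|{\cal Z}|+2$.
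\item[b)] $E(R|W)=0$ if and only if $R\in{\cal C}(W)$.
\item[c)] If $W=W_1\times W_2$ and $|{\cal Y}|\ge2$, then $E(R|W)\ge2F(R|W)$ for every $R$.
\end{itemize}
\end{pr}

Property~\ref{pr:E} is proved in Appendix~\ref{ap:prop}. The main theorem of the paper is as follows.

\begin{Th}\label{th:main}
Suppose that $W$ satisfies (\ref{P}) or (\ref{D}). For every $R\in\mathbb{R}_+^2$ and $n\ge1$, every $(n,R)$ code satisfies
\[
\Pc^{(n)}\le\exp\{-nE(R|W)\}.
\]
The exponent is optimal: $G(R|W)=E(R|W)$.
\end{Th}

This solves the problem posed in \cite{Oo}. By Property~\ref{pr:E} c), the exponent in Theorem~\ref{th:Oo} is not tight at any rate pair outside the capacity region when $|{\cal Y}|\ge2$.

The converse uses the change of measure method of Gu and Effros \cite{GE} and Tyagi and Watanabe \cite{TyW}. The divergence in (\ref{E}) contains the term $I_q(U;Y,Z|X)$. Such ``soft'' Markov constraints were introduced by Oohama, and it was recognized in \cite{TW,Wa} that they belong to the exact exponent. The auxiliary variables we use are the classical ones. The additional step is a single-letterization with no loss. It rests on a conditional independence that can be imposed at no cost when $W$ factorizes as in (\ref{P}) or (\ref{D}). The direct part follows the pattern of Omura \cite{Om} and Dueck and K\"orner \cite{DK}.

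\subsection{Channels with Arbitrarily Correlated Outputs}

The capacity region depends only on $W_1$ and $W_2$, whereas $\Pc^{(n)}$ depends on the joint law of the outputs. Tan \cite{Tan} shows that this dependence appears in the second-order region of the Gaussian broadcast channel. For the exponent of the ABC we have the following.

\begin{Th}\label{th:reg}
For every $W$ and $R$,
\[
G(R|W)=\lim_{k\to\infty}\frac1kE(kR|W^k)=\inf_{k\ge1}\frac1kE(kR|W^k),
\]
and
\[
\tfrac12E(R|W_1\times W_2)\le G(R|W)\le E(R|W).
\]
\end{Th}

Since the ABC has a single-letter capacity region for every $W$, one might expect $G=E$ without any hypothesis. This is false.

\begin{Th}\label{th:neg}
For every integer $k_0\ge1$ and every $\Theta>1$ there are a stochastically degraded channel $W$ with finite alphabets and a rate pair $R$ such that
\[
0<\Theta\, G(R|W)<\frac1kE(kR|W^k)\qquad\text{for all }k\le k_0 .
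\]
\end{Th}

Thus physical degradedness in Theorem~\ref{th:main} cannot be weakened to stochastic degradedness. Theorem~\ref{th:neg} excludes every fixed truncation of the limit in Theorem~\ref{th:reg}. It does not exclude a single-letter formula of a different type.

\section{Proofs of the Main Results}

\subsection{Converse Bound for One Use of the Channel}

\begin{pro}\label{pro:one}
For every $W$, every $(1,R)$ code satisfies $-\log\Pc^{(1)}\ge E(R|W)$.
\end{pro}

\begin{IEEEproof}
We may assume $\Pc^{(1)}>0$. Let $p$ be the law of $(K,L,X,Y,Z)$, and let $q$ be $p$ conditioned on correct decoding. Put $U=L$, compute all information quantities under $q$, and set
\[
\delta:=\log(|{\cal K}||{\cal L}|)-H(K,L),\qquad \eta:=I(K;Y,Z|L,X).
\]
Then
\[
-\log\Pc^{(1)}=\EE_q\log\frac qp
\stackrel{\rm(a)}{\ge}\delta+\EE_q\log\frac{q(Y,Z|K,L,X)}{W(Y,Z|X)}
=\delta+\eta+D(q_{UXYZ}\|W).
\]
Step (a) is the chain rule, with the nonnegative divergence between $q_{X|KL}$ and the encoder dropped. It remains to show $\delta+\eta\ge d_q(R)$.

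We have $\delta\ge0$ and $\delta\ge R_1+R_2-H(K,L)$. Since $H(K|L)\le\log|{\cal K}|$, we also have $\delta\ge R_2-H(L)$. Under $q$ the pair $(K,L)$ is a function of $Y$, and $L$ is a function of $Z$. Hence
\begin{align*}
H(L)&=I(L;Z)=I_1(q),\\
H(K,L)&=I(L;Z)+I(K;Y|L)\le I(L;Z)+I(K,X;Y|L)\le I_2(q)+\eta,\\
H(K,L)&\le I(K,L,X;Y)\le I_3(q)+\eta .
\end{align*}
So $\delta+\eta$ is at least each of the four terms in $d_q(R)$.
\end{IEEEproof}

\subsection{Single-Letterization}

\begin{pro}\label{pro:add}
If $W$ satisfies (\ref{P}) or (\ref{D}), then $E(nR|W^n)\ge nE(R|W)$ for all $n$ and $R$.
\end{pro}

\begin{IEEEproof}
Fix a law $q$ of $(U,X^n,Y^n,Z^n)$ with $D(q\|W^n)<\infty$. We construct a single-letter law $\bar q$ with
\begin{equation}\label{goal}
D(q\|W^n)+d_q(nR)\ge n\{D(\bar q\|W)+d_{\bar q}(R)\}.
\end{equation}
Write
\[
D(q\|W^n)=\Lambda-H(Y^n,Z^n|U,X^n),\qquad \Lambda:=-\sum_{t=1}^n\EE_q\log W(Y_t,Z_t|X_t).
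\]
The quantities $I_j(q)$ depend only on the laws of $(U,X^n,Y^n)$ and $(U,Z^n)$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. For the variables $U_t$ chosen below, put $(\bar U,\bar X,\bar Y,\bar Z):=((U_T,T),X_T,Y_T,Z_T)$.

\emph{Case (\ref{P}).} Here $\Lambda$ depends only on the laws of $(X^n,Y^n)$ and $(X^n,Z^n)$. Replacing $q_{Y^nZ^n|UX^n}$ by the product of its two marginals therefore preserves $\Lambda$ and the $I_j(q)$, and does not increase $D(q\|W^n)$. So we may assume
\begin{equation}\label{mkP}
Y^n\mk(U,X^n)\mk Z^n .
\end{equation}
Choose $U_t:=(U,Y^{t-1},Z_{t+1}^n)$. By (\ref{mkP}),
\begin{align*}
H(Y^n|U,X^n)&=\sum_tH(Y_t|U,X^n,Y^{t-1},Z^n)\le nH(\bar Y|\bar U,\bar X),\\
H(Z^n|U,X^n)&=\sum_tH(Z_t|U,X^n,Y^n,Z_{t+1}^n)\le nH(\bar Z|\bar U,\bar X).
\end{align*}
Let $\epsilon:=nH(\bar Y|\bar U,\bar X)-H(Y^n|U,X^n)\ge0$ be the slack in the first line. Let $\bar q$ be the law that has the marginals of $(\bar U,\bar X,\bar Y)$ and $(\bar U,\bar X,\bar Z)$ and makes the two outputs conditionally independent given $(\bar U,\bar X)$. Then
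\begin{equation}\label{Deps}
D(q\|W^n)=\Lambda-H(Y^n|U,X^n)-H(Z^n|U,X^n)\ge nD(\bar q\|W)+\epsilon .
\end{equation}
For the rate terms we have
\begin{align*}
I_1(q)&=H(Z^n)-\sum_tH(Z_t|U,Z_{t+1}^n)\le nH(\bar Z)-nH(\bar Z|\bar U)=nI_1(\bar q),\\
I_2(q)&=H(Z^n)+[H(Y^n|U)-H(Z^n|U)]-H(Y^n|U,X^n)\\
&\stackrel{\rm(a)}{=}H(Z^n)+n[H(\bar Y|\bar U)-H(\bar Z|\bar U)]-H(Y^n|U,X^n)\le nI_2(\bar q)+\epsilon,\\
I_3(q)&=H(Y^n)-H(Y^n|U,X^n)\le nI_3(\bar q)+\epsilon .
\end{align*}
Step (a) is the Csisz\'ar sum identity, obtained by summing
\[
H(Y^t,Z_{t+1}^n|U)-H(Y^{t-1},Z_t^n|U)=H(Y_t|U_t)-H(Z_t|U_t)
\]
over $t$. Thus $d_q(nR)\ge nd_{\bar q}(R)-\epsilon$. Adding (\ref{Deps}) cancels $\epsilon$ and gives (\ref{goal}).

\emph{Case (\ref{D}).} Now $\Lambda$ depends only on the laws of $(X^n,Y^n)$ and $(Y^n,Z^n)$. Replacing $q_{Z^n|UX^nY^n}$ by $q_{Z^n|UY^n}$ preserves the laws of $(U,X^n,Y^n)$ and $(U,Y^n,Z^n)$, and does not decrease $H(Y^n,Z^n|U,X^n)$. So we may assume $X^n\mk(U,Y^n)\mk Z^n$. Writing $D=D(q\|W^n)$, we then have
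\begin{equation}\label{four}
\begin{aligned}
D&=\Lambda-H(Y^n,Z^n|U,X^n),\\
D-I_1(q)&=\Lambda-H(Y^n,Z^n|U,X^n)-I(U;Z^n),\\
D-I_2(q)&=\Lambda-H(Z^n)-H(Y^n|U,Z^n),\\
D-I_3(q)&=\Lambda-H(Y^n)-H(Z^n|U,Y^n).
\end{aligned}
\end{equation}
Choose $U_t:=(U,Z^{t-1})$. Expanding by the chain rule and dropping conditions gives
\begin{align*}
H(Y^n,Z^n|U,X^n)&\le nH(\bar Y,\bar Z|\bar U,\bar X),& I(U;Z^n)&\le nI(\bar U;\bar Z),\\
H(Y^n|U,Z^n)&\le nH(\bar Y|\bar U,\bar Z),& H(Z^n|U,Y^n)&\le nH(\bar Z|\bar U,\bar Y),
\end{align*}
as well as $H(Y^n)\le nH(\bar Y)$ and $H(Z^n)\le nH(\bar Z)$. Let $\bar q$ be the law that has the marginals of $(\bar U,\bar X,\bar Y)$ and $(\bar U,\bar Y,\bar Z)$ and satisfies $\bar X\mk(\bar U,\bar Y)\mk\bar Z$. Passing to $\bar q$ does not decrease $H(\bar Y,\bar Z|\bar U,\bar X)$ and preserves the other terms. The identities (\ref{four}) hold for $\bar q$ with one letter and with $\Lambda/n$ in place of $\Lambda$. Hence each of the four quantities in (\ref{four}) is at least $n$ times its counterpart for $\bar q$. Adding the rate terms and taking the maximum gives (\ref{goal}).
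\end{IEEEproof}

\subsection{Direct Part}

\begin{pro}\label{pro:dir}
For every $W$ and $R$, $G(R|W)\le E(R|W)$.
\end{pro}

\begin{IEEEproof}
Fix $q$ with $D:=D(q\|W)<\infty$, and abbreviate $I_j=I_j(q)$ and $I_0=I_q(X;Y|U)$. Put
\begin{gather*}
r:=R_1+R_2-d_q(R)=\min\{R_1+R_2,\ R_1+I_1,\ I_2,\ I_3\},\\
r_2:=\min\{R_2,I_1,r\},\qquad r_0:=\min\{I_1,r\}-r_2,\qquad r_1:=r-\min\{I_1,r\}.
\end{gather*}
These numbers are nonnegative and satisfy
\begin{equation}\label{split}
r_2\le R_2,\quad r_0+r_1\le R_1,\quad r_0+r_2\le I_1,\quad r_1\le I_0,\quad r_0+r_1+r_2=r\le I_3 .
\end{equation}
Fix $\delta>0$ and let $M_j:=\max\{1,\lfloor e^{n(r_j-2\delta)}\rfloor\}$. Draw $M_0M_2$ cloud centers $u^n$ independently from $q_U^n$. For each of them draw $M_1$ codewords $x^n$ independently from $q_{X|U}^n(\cdot|u^n)$. The common message is the index of size $M_2$, and the private message consists of the other two indices.

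Receiver 2 looks for a unique cloud center with
\[
q^n(z^n|u^n)>e^{n(I_1-\delta)}q^n(z^n).
\]
Receiver 1 looks for a unique index triple whose pair $(u^n,x^n)$ satisfies
\[
q^n(y^n|u^n,x^n)>e^{n(I_0-\delta)}q^n(y^n|u^n)\quad\text{and}\quad
q^n(y^n|u^n,x^n)>e^{n(I_3-\delta)}q^n(y^n).
\]

Suppose first that the outputs are generated by $q^n_{YZ|UX}$ from the transmitted pair, and average over the codebook. By the law of large numbers, with probability tending to one the transmitted pair passes all tests and
\begin{equation}\label{lr}
q^n(Y^n,Z^n|U^n,X^n)\le e^{n(D+\delta)}W^n(Y^n,Z^n|X^n).
\end{equation}
There are three kinds of competitors: wrong cloud centers at receiver 2, wrong codewords in the correct cloud at receiver 1, and codewords in wrong clouds at receiver 1. By Markov's inequality, one competitor passes with probability at most $e^{-n(I_j-\delta)}$, where $j=1,0,3$, respectively. By (\ref{split}) there are at most $e^{n(I_j-2\delta)}$ competitors of that kind. So for large $n$ some codebook gives probability at least $1/2$ to the event that both receivers are correct and (\ref{lr}) holds. On the true channel $W^n$ this codebook has probability of correct decoding at least $\frac12e^{-n(D+\delta)}$.

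Finally enlarge the message sets to sizes $\lceil e^{nR_1}\rceil$ and $\lceil e^{nR_2}\rceil$. Encode the new message pairs arbitrarily and keep the decoders. The resulting $(n,R)$ code has
\[
\Pc^{(n)}\ge\frac{M_0M_1M_2}{\lceil e^{nR_1}\rceil\lceil e^{nR_2}\rceil}\cdot\frac12e^{-n(D+\delta)} .
\]
Hence $G(R|W)\le D+d_q(R)+7\delta$. Since $\delta$ and $q$ are arbitrary, the proposition follows.
\end{IEEEproof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:reg}}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
An $(n,R)$ code for $W$ is a $(1,nR)$ code for $W^n$. Propositions~\ref{pro:one} and \ref{pro:add} give $-\log\Pc^{(n)}\ge E(nR|W^n)\ge nE(R|W)$. Proposition~\ref{pro:dir} gives the matching bound on $G$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:reg}]
By definition $G(kR|W^k)=kG(R|W)$. Applying Propositions~\ref{pro:dir} and \ref{pro:one} to $W^k$ gives
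\[
G(R|W)\le\frac1kE(kR|W^k)\le G^{(k)}(R|W),
\]
and the right side tends to $G(R|W)$. This proves everything except the lower bound.

Fix a code. Let $p_1$ and $p_2$ be the conditional probabilities, given $(K_n,L_n,X^n)$, that the respective receivers are correct. Under $W$ we have $\Pc^{(n)}\le\EE\min\{p_1,p_2\}\le(\EE\,p_1p_2)^{1/2}$. The quantity $\EE\,p_1p_2$ is the probability of correct decoding of the same code on $W_1\times W_2$, to which Theorem~\ref{th:main} applies.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:neg}}

In our example each receiver sees the input through a window whose position is a random state, and the window of receiver 1 is one step ahead of that of receiver 2. A code gains when the states fall where the first view is richer than the second. Lemma~\ref{lm:code} gives a long code for which a single bit of bias in the states yields a gain in all channel uses at once. Lemma~\ref{lm:short} limits what a short block can gain.

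Let $r$ be a positive multiple of $24$, and put
\[
n:=r^4,\qquad m:=2n,\qquad \Delta:=4rm,\qquad \varepsilon_0:=1/10368 .
\]
We write $\one=(1,\dots,1)$.

\begin{lm}\label{lm:code}
There are a finite set ${\cal N}$, subsets $B_s\subset{\cal N}$ $(s\in\ZZ_m)$ of a common size $b\ge2$ with $|B_{s+1}\setminus B_s|\le\Delta$, and a distribution $\pi\le2m^{-n}$ on $\ZZ_m^n$ with the following property. For every sufficiently large finite field $\FF$ there is a subspace ${\cal H}\subset(\FF^{\cal N})^n$ such that
\[
\EE_\pi[f(S^n+\one)-f(S^n)]\ge2\varepsilon_0nm,
\]
where $f(s^n)$ is the dimension of the projection of ${\cal H}$ onto the coordinates $\bigcup_{i=1}^n\{i\}\times B_{s_i}$.
\end{lm}

The proof is in Appendix~\ref{ap:code}. Given these sets and a field $\FF$, define $W$ as follows. The input is $x=(x',x'')$, where $x'\in\FF^{\cal N}$ and $x''=(x''_1,\dots,x''_b)$ consists of $b$ blocks from $\FF^\Delta$. The channel draws $(S,J)$ uniformly from $\ZZ_m\times\{1,\dots,b\}$ and outputs
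\begin{equation}\label{chan}
Y=(S,J,x'_{B_{S+1}},x''),\qquad Z=(S,J,x'_{B_S},(x''_j)_{j\ne J}).
\end{equation}
Replacing $S$ by $S+1$ in $Y$ and deleting $x''_J$ produces an output with law $W_2$. So $W$ is stochastically degraded. Put
\[
\tau:=\log|\FF|,\qquad b':=b+(b-1)\Delta,\qquad \lambda:=1-1/b .
\]
Besides the state, $Z$ contains $b'$ field symbols and $Y$ contains $b'+\Delta$.

\begin{lm}\label{lm:short}
For each $k$ there is a constant $C_k$, independent of $\FF$, such that every law $q$ of $(U,X^k,Y^k,Z^k)$ with $D:=D(q\|W^k)<\infty$ satisfies
\[
I_q(U;Z^k)+\lambda I_q(X^k;Y^k|U)\le k\tau\bigl(b'+3\Delta\sqrt{2D}\bigr)+C_k .
\]
\end{lm}

The proof is in Appendix~\ref{ap:short}.

\begin{IEEEproof}[Proof of Theorem \ref{th:neg}]
Define an $n$-letter law $q$ as follows. The input $X^n=(X'^n,X''^n)$ is uniform, $S^n$ has law $\pi$, and $J^n$ is uniform, all independent. The outputs are given by (\ref{chan}). The variable $U$ consists of $X''^n$ and the coset $X'^n+{\cal H}$. Then $D(q\|W^n)\le\log2$, and
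\[
I_q(U;Z^n)=\tau[nb'-\EE_\pi f(S^n)],\quad
I_q(X^n;Y^n|U)=\tau\EE_\pi f(S^n+\one),\quad
I_3(q)=\tau n(b'+\Delta).
\]
Since $f(s^n+\one)-f(s^n)\le n\Delta$, we have $I_2(q)\le I_3(q)$. Choose
\[
R_1:=\tfrac1nI_q(X^n;Y^n|U),\qquad R_2:=\tfrac1nI_q(U;Z^n).
\]
Then $d_q(nR)=0$, and Theorem~\ref{th:reg} gives
\begin{equation}\label{up}
G(R|W)\le r^{-4}\log2 .
\end{equation}
By Lemma~\ref{lm:code}, together with $f\le nb$ and $\varepsilon_0m\ge1$,
\[
R_2+\lambda R_1\ge\tau(b'+2\varepsilon_0m-1)\ge\tau(b'+\delta\Delta),\qquad\text{where }\delta:=\frac{\varepsilon_0}{4r}.
\]

Now let $k\le k_0$, and let $q'$ be any $k$-letter law with $D:=D(q'\|W^k)\le\delta^2/32$. Average the second and third terms of $d_{q'}(kR)$ with weights $1-\lambda$ and $\lambda$, and apply Lemma~\ref{lm:short}:
\begin{align*}
d_{q'}(kR)&\ge k(R_2+\lambda R_1)-I_{q'}(U;Z^k)-\lambda I_{q'}(X^k;Y^k|U)\\
&\ge k\tau\Delta\bigl(\delta-3\sqrt{2D}\bigr)-C_k\ \ge\ \tau\Delta\delta/4-C_k .
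\end{align*}
For a sufficiently large field the last expression exceeds $\delta^2/32$ for all $k\le k_0$. Laws with $D>\delta^2/32$ already pay that much in divergence. Therefore
\begin{equation}\label{low}
\frac1kE(kR|W^k)\ge\frac{\delta^2}{32k_0}=\frac{\varepsilon_0^2}{512k_0r^2}\qquad(k\le k_0).
\end{equation}
Choose first $r$ so large that the right side of (\ref{low}) exceeds $\Theta r^{-4}\log2$, and then choose $\FF$. With (\ref{up}) this gives the second inequality of the theorem.

Finally, (\ref{low}) with $k=1$ and Property~\ref{pr:E} b) show that $R\notin{\cal C}(W)={\cal C}(W_1\times W_2)$. Hence $G(R|W)\ge\frac12E(R|W_1\times W_2)>0$.
\end{IEEEproof}

\appendices

\section{Proof of Property \ref{pr:E}}\label{ap:prop}

\emph{Part a).} We need only consider $q$ for which each $q_{XYZ|U}(\cdot|u)$ is supported on $\{(x,y,z):W(y,z|x)>0\}$. Such conditional laws form a compact convex set. The objective in (\ref{E}) is determined by $|{\cal Y}|+|{\cal Z}|-2$ entries of $q_Y$ and $q_Z$ and by the four numbers $D(q\|W)$, $H(Z|U)$, $I(X;Y|U)$, $H(Y|U,X)$. Each of these is the average over $u$ of a continuous function of $q_{XYZ|U}(\cdot|u)$. The support lemma \cite{CK} gives the cardinality bound, and compactness gives attainment.

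\emph{Part b).} By part a), $E(R|W)=0$ if and only if $D(q\|W)=d_q(R)=0$ for some $q$. The condition $D(q\|W)=0$ means $q=q_{UX}W$. In that case $I_3(q)=I_q(X;Y)$, and $d_q(R)=0$ is the system of inequalities in Theorem~\ref{th:KM}.

\emph{Part c).} For $\mu,\gamma\in[0,1]$ and $\alpha,\beta\ge0$, put $\bar\gamma=1-\gamma$, $s=\alpha(\gamma\mu+\bar\gamma)$, and
\[
\omega_q:=\log\frac{W_1(Y|X)W_2(Z|X)}{q(Y,Z|U,X)}
+\alpha\gamma\mu\log\frac{W_1(Y|X)}{q(Y|U)}
+\alpha\gamma\log\frac{q(Z|U)}{q(Z)}
+\alpha\bar\gamma\log\frac{W_1(Y|X)}{q(Y)} .
\]
Let $\Omega:=\sup_q\log\EE_qe^{\beta\omega_q}$. The cardinality bound imposed on $U$ in \cite{Oo} does not change $\Omega$ \cite[Property 4 a)]{Oo}. Oohama's function $F(R|W)$ is the supremum, over the four parameters, of
\begin{equation}\label{F}
\frac{\beta(sR_1+\alpha R_2)-\Omega}{1+\beta[2+\alpha(1+\gamma+\gamma\mu)]}.
\end{equation}

Suppose $\beta(1+s)>1$. Take $U$ constant, $X=x$, and $q_{YZ}=q_Y\times W_2(\cdot|x)$. Let $q_Y(y)\downarrow0$ at a point with $W_1(y|x)>0$. Then
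\[
\EE_qe^{\beta\omega_q}\ge W_1(y|x)^{\beta(1+s)}q_Y(y)^{1-\beta(1+s)}\to\infty,
\]
so these parameters do not contribute. For $\beta=0$ the quotient (\ref{F}) is zero.

Suppose $0<\beta(1+s)\le1$, and let $q$ attain $E(R|W)$. Write $D=D(q\|W)$ and
\[
D_1:=\EE_q\log\frac{q(Y|U,X)}{W_1(Y|X)}\le D.
\]
By Jensen's inequality,
\[
\Omega/\beta\ge\EE_q\omega_q=-D-sD_1+\alpha[\gamma(1-\mu)I_1(q)+\gamma\mu I_2(q)+\bar\gamma I_3(q)].
\]
The three weights in the bracket sum to one. So the numerator of (\ref{F}) is at most $\beta[(1+s)D+\alpha d_q(R)]$. Since $1\ge\beta(1+s)$ and $s\le\alpha\le s+\alpha\gamma$, the denominator is at least
\[
\beta[3+s+\alpha+\alpha\gamma]\ge2\beta\max\{1+s,\alpha\}.
\]
Hence (\ref{F}) is at most $\frac12[D+d_q(R)]=\frac12E(R|W)$. \hfill\IEEEQED

\section{Proof of Lemma \ref{lm:code}}\label{ap:code}

We first build a code whose rank function is correlated with the sum of the positions $s_i$ modulo $m$. We then stack shifted copies of it, so that the windows move by the same amount at every step. The first stage combines ramp secret sharing \cite{BM} with a conditional disclosure of secrets \cite{GIKM}. The latter uses the standard masking of a group product, as in \cite{FKN}. The idea of using conditional disclosure here was suggested by the constant-rate schemes of \cite{AA}. All facts needed are proved below.

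Put $\ell:=m/r$ and $w:=m/24$, so that $\ell$ divides $w$. Write $\|a\|$ for the distance from $a$ to the nearest multiple of $m$. Represent $s_i\in\ZZ_m$ as $\ell c_i+e_i$ with $0\le c_i<r$ and $0\le e_i<\ell$, and put
\[
\bar c:=\sum_{i=1}^nc_i,\qquad \bar e:=\sum_{i=1}^ne_i .
\]
In this appendix $\Pr$ and $\EE$ refer to the uniform law of $s^n$. Under it, $\bar c\bmod r$ is uniform and independent of $e^n$.

The sum $\bar e$ has mean $\mu=n(\ell-1)/2$ and variance at most $n\ell^2/12=r^2m^2/12$. By Chebyshev's inequality, $|\bar e-\mu|\le rm/2$ with probability at least $2/3$. Averaging over $t\in\ZZ_m$, we find $t$ such that
\begin{equation}\label{cheb}
\Pr\{|\bar e-\mu|\le rm/2,\ \|\bar e-t\|\le w\}\ge\frac23\cdot\frac{2w}m=\frac1{18}.
\end{equation}
Let ${\cal T}$ be the set of integers $\nu\equiv t\pmod m$ with $|\nu-\mu|\le rm/2+w$. Then $|{\cal T}|\le r+1$. Since $n\ell=r^3m$, every $\nu\in{\cal T}$ satisfies $2w\le\nu\le n\ell-2w$.

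\emph{Step 1: windows.} Let ${\cal N}_0$ consist of $r$ blocks of $m$ coordinates, numbered $0,\dots,r-1$, and of two rows of $\ell$ coordinates for each $\nu\in{\cal T}$. For $s=\ell c+e$, let $B^0_s$ consist of block $c$, the first $e$ coordinates of each first row, and the last $\ell-e$ coordinates of each second row. All these sets have the same size. During one turn of $s$ around $\ZZ_m$, the block changes $r$ times, and each pair of rows contributes $2(\ell-1)r\le2m$ entering coordinates. Thus
\begin{equation}\label{TV}
\sum_{s\in\ZZ_m}|B^0_{s+1}\setminus B^0_s|\le rm+2(r+1)m\le\Delta .
\end{equation}

We now fill in the $n$ letters with linear functions of a uniform random vector over $\FF$, where $|\FF|\ge n\ell+w$. For a given $s^n$, we call the visible blocks the \emph{coarse view} and the visible row entries the \emph{fine view}.

\emph{Step 2: the blocks.} Let $\xi_0,\dots,\xi_n\in\FF^{\ZZ_m}$ be independent. All are uniform, except that $\xi_n$ is zero on the positions $-w,\dots,2w-1$ and uniform elsewhere. Define the secret $\kappa:=(\xi_0(0),\dots,\xi_0(w-1))$. With $({\sf T}\xi)(j):=\xi(j-1)$, let block $c$ of letter $i$ contain ${\sf T}^{\ell c}\xi_{i-1}-\xi_i$.

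The coarse view is $\zeta_i={\sf T}^{\ell c_i}\xi_{i-1}-\xi_i$, $1\le i\le n$. The vector $(\zeta_1,\dots,\zeta_{n-1})$ is uniform and independent of $(\xi_0,\xi_n)$. Given this vector, $\zeta_n$ is in bijection with
\[
\sum_{i=1}^n{\sf T}^{\ell(c_{i+1}+\dots+c_n)}\zeta_i={\sf T}^{\ell\bar c}\xi_0-\xi_n .
\]
This last vector is uniform. It reveals $\xi_0(j)$ when $j+\ell\bar c\in\{-w,\dots,2w-1\}$ modulo $m$, and masks the other entries of $\xi_0$ independently. Consequently:
\begin{itemize}
\item[(i)] The coarse view has entropy $nm\tau$, where $\tau=\log|\FF|$. It determines $\kappa$ if $\|\ell\bar c\|\le w$, and it is independent of $\kappa$ if $\|\ell\bar c\|\ge2w$.
\end{itemize}

\emph{Step 3: the rows.} Fix $w$ points of $\FF$, and assign $\ell$ further points to each letter, all points being distinct. To \emph{share} a vector in $\FF^w$ with threshold $h\ge w$, choose a uniform polynomial of degree less than $h$ whose values at the $w$ fixed points form that vector. By interpolation, any $h$ or more values at the other points determine the vector, and any $h-w$ or fewer are independent of it.

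For each $\nu\in{\cal T}$, using fresh randomness, choose $\rho_\nu\in\FF^w$ uniformly. Share $\rho_\nu$ with threshold $\nu-w$, and share $\kappa-\rho_\nu$ with threshold $n\ell-\nu-w$. The two rows indexed by $\nu$ in letter $i$ contain the values of these two polynomials at the points of letter $i$.

The fine view contains $\bar e$ values of the first polynomial and $n\ell-\bar e$ values of the second. If $|\bar e-\nu|\le w$, both shared vectors are determined, and hence so is $\kappa$. If $|\bar e-\nu|\ge2w$, one of the two lists of values is pure noise. The other depends only on $\rho_\nu$ or only on $\kappa-\rho_\nu$, apart from its own randomness, so the two lists together are independent of $\kappa$. Different $\nu$ are conditionally independent given $\kappa$. Consequently:
\begin{itemize}
\item[(ii)] The entropy of the fine view is a function $\tau\eta(e^n)$ of $e^n$ alone. The fine view determines $\kappa$ if $|\bar e-\nu|\le w$ for some $\nu\in{\cal T}$, and it is independent of $\kappa$ if $\|\bar e-t\|\ge2w$.
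\end{itemize}

\emph{Step 4: the rank function.} The array constructed above is uniform on a subspace ${\cal H}_0\subset(\FF^{{\cal N}_0})^n$. The dimension $f_0(s^n)$ of its projection onto the visible coordinates is the joint entropy of the two views divided by $\tau$. So
\[
f_0(s^n)=nm+\eta(e^n)-\Gamma(s^n),
\]
where $\tau\Gamma(s^n)\ge0$ is the mutual information between the two views. The views are conditionally independent given $\kappa$. Hence $\Gamma=0$ if either view is independent of $\kappa$, and $\Gamma=w$ if both determine $\kappa$. Define
\[
\chi(s^n):=\cos\frac{2\pi(s_1+\dots+s_n-t)}m=\cos\frac{2\pi(\ell\bar c+\bar e-t)}m .
\]
By (i) and (ii), $\Gamma>0$ implies $\|\ell\bar c+\bar e-t\|<4w=m/6$, and then $\chi\ge1/2$. Also $\Pr\{\|\ell\bar c\|\le w\}\ge1/12$. With (\ref{cheb}) and the independence of $\bar c$ and $\bar e$, this gives $\Pr\{\Gamma=w\}\ge1/216$. Finally $\EE[\chi|e^n]=0$. Therefore
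\begin{equation}\label{corr}
-\EE[\chi f_0]=\EE[\chi\Gamma]\ge\frac12\cdot\frac m{24}\cdot\frac1{216}=\varepsilon_0m .
\end{equation}

\emph{Step 5: stacking.} Put
\[
{\cal N}:=\ZZ_m\times{\cal N}_0,\qquad B_s:=\bigcup_{\theta\in\ZZ_m}\{\theta\}\times B^0_{s+\theta}.
\]
These sets have a common size, and $|B_{s+1}\setminus B_s|\le\Delta$ by (\ref{TV}). Let ${\cal H}$ be the direct sum of a copy of ${\cal H}_0$ in each even layer $\theta$ and the zero space in each odd layer. Then $f(s^n)=\sum_{\theta\ {\rm even}}f_0(s^n+\theta\one)$, so
\[
h(s^n):=f(s^n+\one)-f(s^n)=-\sum_{\theta\in\ZZ_m}(-1)^\theta f_0(s^n+\theta\one).
\]
Since $n=m/2$, we have $\chi(s^n+\one)=-\chi(s^n)$. It follows that $\EE h=0$ and $\EE[\chi h]=-m\EE[\chi f_0]$. Take the distribution in the lemma to be $m^{-n}(1+\chi)$, which is at most $2m^{-n}$. By (\ref{corr}), the mean of $h$ under it is $\EE[\chi h]\ge\varepsilon_0m^2=2\varepsilon_0nm$. \hfill\IEEEQED

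\section{Proof of Lemma \ref{lm:short}}\label{ap:short}

Since $D<\infty$, the outputs under $q$ have the form (\ref{chan}) for a state $\Sigma=(S^k,J^k)$, which takes $P:=(mb)^k$ possible values. Moreover $D$ is the average divergence of $q_{\Sigma|UX^k}$ from the uniform law.

Regard $X=X^k$ as a vector of field symbols. Let ${\cal A}_\sigma$ and ${\cal B}_\sigma$ be the sets of coordinates seen by receivers 1 and 2 in state $\sigma$. Then
\begin{equation}\label{sizes}
|{\cal A}_\sigma\setminus{\cal B}_\sigma|\le2k\Delta,\qquad
|{\cal B}_\sigma\setminus{\cal A}_\sigma|\le k\Delta,\qquad
|{\cal A}_\sigma|\le2kb\Delta .
\end{equation}
For each fixed set ${\cal A}$ of coordinates, define the random variable $g({\cal A}):=-\log q(X_{\cal A}|U)$. It is a function of $(U,X)$, is nonnegative, and increases with ${\cal A}$. Put
\[
\phi(\sigma):=\lambda g({\cal A}_\sigma)-g({\cal B}_\sigma).
\]

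Bounding entropy by the cross entropy with the law $P^{-1}q(x_{{\cal A}_\sigma}|u)$ gives $H(Y^k|U)\le\log P+\EE g({\cal A}_\Sigma)$. The inequality $q(\sigma,x_{{\cal B}_\sigma}|u)\le q(x_{{\cal B}_\sigma}|u)$ gives $H(Z^k|U)\ge\EE g({\cal B}_\Sigma)$. Also $H(Z^k)\le\log P+kb'\tau$ and $I(X^k;Y^k|U)\le H(Y^k|U)$. Hence
\begin{equation}\label{red}
I(U;Z^k)+\lambda I(X^k;Y^k|U)\le kb'\tau+2\log P+\EE\phi(\Sigma).
\end{equation}
We split the last term as
\begin{equation}\label{spl}
\EE\phi(\Sigma)=\frac1P\sum_\sigma\EE\phi(\sigma)+\EE\sum_\sigma\Bigl(q(\sigma|U,X)-\frac1P\Bigr)\phi(\sigma).
\end{equation}

For the first sum, note that $\EE g({\cal A})=H(X_{\cal A}|U)$ and that ${\cal A}_{(s^k,j^k)}={\cal A}_{s^k}$ does not depend on $j^k$. For fixed $s^k$, the sets ${\cal B}_{(s^k,j^k)}$ are subsets of ${\cal A}_{s^k-\one}$, and each element of the latter lies in at least a fraction $\lambda$ of them. Shearer's inequality \cite{CGFS} therefore gives
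\[
b^{-k}\sum_{j^k}H(X_{{\cal B}_{(s^k,j^k)}}|U)\ge\lambda H(X_{{\cal A}_{s^k-\one}}|U).
\]
Averaging over $s^k$ shows that the first sum in (\ref{spl}) is at most zero.

For the second sum we use an elementary fact. If $A$ takes at most $e^a$ values, then $\Pr\{-\log q(A|B)>a+y\}\le e^{-y}$ for $y\ge0$, so $\EE(-\log q(A|B)-a)^+\le1$. Now
\begin{align*}
\phi(\sigma)&\le g({\cal A}_\sigma\cup{\cal B}_\sigma)-g({\cal B}_\sigma)
=-\log q(X_{{\cal A}_\sigma\setminus{\cal B}_\sigma}|U,X_{{\cal B}_\sigma}),\\
-\phi(\sigma)&\le-\log q(X_{{\cal B}_\sigma\setminus{\cal A}_\sigma}|U,X_{{\cal A}_\sigma})+g({\cal A}_\sigma)/b .
\end{align*}
Applying the fact to the three terms on the right and using (\ref{sizes}), we obtain $\EE(|\phi(\sigma)|-3k\Delta\tau)^+\le3$ for every $\sigma$. So the second sum in (\ref{spl}) is at most
\[
3k\Delta\tau\,\EE\sum_\sigma\Bigl|q(\sigma|U,X)-\frac1P\Bigr|+3P\le3k\Delta\tau\sqrt{2D}+3P,
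\]
by the inequalities of Pinsker and Jensen. With (\ref{red}) this proves the lemma for $C_k=2\log P+3P$. \hfill\IEEEQED

\end{document}
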